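\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the universal oracle inequality\\ for ordered smoothers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Golubev [\textit{Ann. Statist.} \textbf{38} (2010) 2751--2780] obtained a sharp oracle inequality for data-driven spectral regularization in the Gaussian model $Y=A\theta+\sigma\xi$, with no restriction on the ill-posedness of $A$. We give a short proof that uses no chaining. An ordered family of smoothers is an average of nested families of projections, so Doob's inequality reduces the problem to moment bounds for a fixed smoother. Summing two geometric series then gives the oracle inequality, with a smaller remainder than the original one.
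\end{abstract}

\section{Introduction and main results}

Suppose that a vector $\theta\in\R^n$ is to be estimated from
\[
Y=A\theta+\sigma\xi,\qquad \xi\sim\mathcal N(0,I_m),
\]
where the number $\sigma>0$ and the $(m\times n)$-matrix $A$ of rank $n$ are given. Let $\psi_1,\ldots,\psi_n$ be orthonormal eigenvectors of $A^\top A$, with eigenvalues $\lambda_k>0$. In this basis, the least squares estimate $\hat\theta_0=(A^\top A)^{-1}A^\top Y$ has coordinates
\[
y_k=\theta_k+\sigma\lambda_k^{-1/2}z_k,\qquad \theta_k=\langle\theta,\psi_k\rangle,
\]
with independent standard normal $z_k$. Small eigenvalues amplify the noise. Spectral regularization [see \citet{EHN}] therefore shrinks the coordinates by weights $h_\alpha(k)\in[0,1]$, indexed by $\alpha\in(0,\bar\alpha]$. The estimate $\hat\theta_\alpha=\sum_k h_\alpha(k)y_k\psi_k$ has risk
\[
L_\alpha(\theta)=\E\|\hat\theta_\alpha-\theta\|^2
=\sum_{k=1}^n[1-h_\alpha(k)]^2\theta_k^2+\sigma^2\sum_{k=1}^n\lambda_k^{-1}h_\alpha^2(k).
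\]
Inequalities between vectors are understood coordinatewise.

\begin{definition}
A set $W\subset\R^n$ is \emph{ordered} if any two elements $w,w'\in W$ satisfy $w\le w'$ or $w'\le w$.
\end{definition}

We assume that $\{h_\alpha\}$ is ordered. This covers the ordered smoothers of \citet{K}, among them the spectral cut-off and the Tikhonov--Phillips and Landweber methods. Neither monotonicity in $k$ nor continuity in $\alpha$ is required.

A classical way to select $\alpha$ is to minimize an unbiased estimate of the risk. \citet{K} analyzed this rule for the prediction loss. For the loss $\|\hat\theta-\theta\|^2$ in ill-posed problems, larger penalties were introduced by \citet{G04} and \citet{CG} in the case of the spectral cut-off, and by \citet{G10} for all ordered smoothers and all spectra. The extension to unknown $\sigma$ in \citet{G11} builds on the chaining lemmas of the 2010 paper. Chaining is also the main tool in the later treatments of the prediction loss by \citet{KPY} and \citet{BY}. Our aim is to prove the main theorem of \citet{G10} by elementary means.

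We first recall his penalty. Put
\[
g_\alpha(k)=2h_\alpha(k)-h_\alpha^2(k),\qquad
a_\alpha(k)=\frac{g_\alpha(k)}{\lambda_k},\qquad
D(\alpha)=\sqrt2\,\|a_\alpha\|,\qquad
\rho_\alpha=\frac{a_\alpha}{\|a_\alpha\|},
\]
and write $\bar D=D(\bar\alpha)$. The construction presupposes that $D(\alpha)\ge\bar D>0$ for all $\alpha$. The function
\[
F(x)=\frac12\log(1-2x)+x+\frac{2x^2}{1-2x}
\]
increases from $0$ to $\infty$ on $[0,1/2)$. Hence there is a unique $\mu_\alpha\ge0$ such that
\begin{equation}\label{mu}
\sum_{k=1}^nF[\mu_\alpha\rho_\alpha(k)]=\ell_\alpha,\qquad\text{where }\ \ell_\alpha=\log\frac{D(\alpha)}{\bar D},
\end{equation}
and one sets
\begin{equation}\label{Q}
Q^\circ(\alpha)=2D(\alpha)\mu_\alpha\sum_{k=1}^n\frac{\rho_\alpha^2(k)}{1-2\mu_\alpha\rho_\alpha(k)}.
\end{equation}
Let $\hat\alpha$ be a measurable minimizer over $(0,\bar\alpha]$ of the penalized empirical risk
\[
R_\alpha=\|\hat\theta_0-\hat\theta_\alpha\|^2+2\sigma^2\sum_{k=1}^n\lambda_k^{-1}h_\alpha(k)+(1+\gamma)\sigma^2Q^\circ(\alpha).
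\]
The benchmark is the penalized oracle risk $r(\theta)$, where
\[
\bar R_\alpha=L_\alpha(\theta)+(1+\gamma)\sigma^2Q^\circ(\alpha),\qquad
r(\theta)=\inf_\alpha\bar R_\alpha,\qquad
\tau=\frac{r(\theta)}{\sigma^2\bar D}.
\]
Our argument gives the following bound. Unless stated otherwise, $C$ stands for an absolute constant whose value may change from line to line.

\begin{theorem}\label{t1}
Let $\sqrt2(1+\gamma)>1$. Define $\eps\in(0,1/5)$ and $\delta$ by
\[
\sqrt2(1+\gamma)(1-5\eps)=1,\qquad \delta=\eps^{-1}\log^{-1/2}(\e+\tau).
\]
Then, for every $\theta\in\R^n$,
\begin{equation}\label{general}
\E\|\hat\theta_{\hat\alpha}-\theta\|^2\le r(\theta)\{1+C(\delta+\delta^4)\}+C\eps^{-4}\sigma^2\bar D.
\end{equation}
In particular, for all $\gamma\ge0$,
\begin{equation}\label{clean}
\E\|\hat\theta_{\hat\alpha}-\theta\|^2\le r(\theta)\{1+C\log^{-1/2}(\e+\tau)\}+C\sigma^2\bar D.
\end{equation}
\end{theorem}

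Theorem 2 of \citet{G10} is an immediate consequence. In stating it, we write $c$ for the generic constant under the logarithm, which may be chosen freely.

\begin{theorem}[Golubev]\label{t2}
For any $c,\gamma_0>0$ there is a constant $C$, depending only on $c$ and $\gamma_0$, such that for all $\gamma\in(0,\gamma_0]$
\begin{equation}\label{golubev}
\E\|\hat\theta_{\hat\alpha}-\theta\|^2\le r(\theta)\biggl\{1+\biggl[\frac C\gamma\log^{-1/2}\frac{c\,r(\theta)}{\sigma^2\bar D}+\frac{C\sigma^2\bar D}{\gamma^4r(\theta)}\biggr]^{1/2}\biggr\}.
\end{equation}
This holds for every $\theta$ for which the right-hand side is defined, that is, whenever $c\tau>1$.
\end{theorem}

We add some comments on the method and on the statements.

\begin{enumerate}
\item The original proof passes through an exponential chaining inequality, a theory of ordered processes, a uniform bound for the penalized quadratic noise (Theorem 1 there) and a bound for a fractional moment of $D(\hat\alpha)$. None of these is needed below. We handle the linear and quadratic noise together, and a single slicing of the values of $\bar R_{\hat\alpha}$ suffices. The only maximal inequality we quote is Doob's.

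Several ingredients are borrowed. The use of two centered processes, one for the criterion and one for the loss, follows \citet{K}, as presented by \citet{KPY}. Slicing is standard. Lemma~\ref{l2} overlaps with Lemma 7 of \citet{G10}, and the idea behind the variance bound \eqref{G} comes from his Lemma 5. Everything we need from these sources is proved here.

\item As $\tau\to\infty$, the relative remainder has order $\log^{-1/2}\tau$ in \eqref{clean} and $\log^{-1/4}\tau$ in \eqref{golubev}. The order $\log^{-1/2}\tau$ also appears in \citet{G11}, for unknown $\sigma$ and under two further conditions on the smoothers.

\item The proof of Lemma~\ref{l2} shows that $Q^\circ(\alpha)$ is $\sqrt2$ times the level at which the Chernoff bound for $\sum_k a_\alpha(k)(z_k^2-1)$ equals $\bar D/D(\alpha)$. This spare factor explains why \eqref{clean} does not deteriorate as $\gamma\to0$. The method itself does not need it. If $(1+\gamma)Q^\circ$ is replaced by $(1+\gamma)Q^\circ/\sqrt2$ with $0<\gamma\le1$, then \eqref{general} applies with $\eps\ge\gamma/10$. For this smaller penalty it still yields \eqref{golubev} whenever the expression in square brackets is at most $1$.

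\item \citet{G10} does not mention $\gamma_0$, while \citet{G11} takes $\gamma$ to be small. The bound \eqref{clean} is uniform in $\gamma\ge0$, but the constant in \eqref{golubev} cannot be uniform as $\gamma\to\infty$. To see this, take $m=n=1$, $A=\sigma=1$, $\theta=1/u$, $h_{\bar\alpha}=1-u$, and $h_\alpha=1$ for $\alpha<\bar\alpha$, and let $u\downarrow0$. For $\alpha<\bar\alpha$, the value $Q^\circ(\alpha)=Q_u$ is positive and tends to $0$. Define $\gamma\to\infty$ by $(1+\gamma)Q_u=1-2u$. Then $r(\theta)=2-2u$ and $\tau\to\sqrt2$, so for fixed $C$ and $c\ge1$ the right-hand side of \eqref{golubev} tends to $2$. However, $R_{\bar\alpha}-R_\alpha=(1+u\xi)^2-1$. Hence $\hat\theta_{\hat\alpha}-\theta\to\xi-\mathbf 1\{\xi<0\}$ almost surely, and by dominated convergence the risk tends to $3/2+\sqrt{2/\pi}>2$.
\end{enumerate}

\section{Proofs}

Dividing $Y$ and $\theta$ by $\sigma$, we may assume that $\sigma=1$. We write $[x]_+=\max(x,0)$.

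\subsection{A maximal inequality for ordered sets}

Doob's inequality states that a nonnegative submartingale $X_1,\ldots,X_p$ satisfies $\E\max_jX_j^2\le4\E X_p^2$ [\citet{D}, Chapter VII]. It extends to ordered sets as follows.

\begin{lemma}\label{l1}
Let $Z=(Z_1,\ldots,Z_n)$ have independent, centered, square integrable coordinates. If $W\subset\R^n$ is ordered and contains $0$, then for every $u\in\R$
\[
\E\sup_{w\in W}[\langle w,Z\rangle-u]_+^2\le8\sup_{w\in W}\E[\langle w,Z\rangle-u]_+^2.
\]
\end{lemma}

\begin{proof}
By separability and monotone convergence, we may take $W$ finite. Each $w\in W$ satisfies $w\ge0$ or $w\le0$, and changing the signs of both $w$ and $Z$ exchanges the two cases. It is therefore enough to prove the inequality with the constant $4$ when all $w\ge0$.

Let $v$ be the largest element of $W$. Take $U_1,\ldots,U_n$ uniform on $(0,1)$, independent of each other and of $Z$, and put
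\[
S_w=\sum_{k=1}^nv_kZ_k\mathbf 1\{U_kv_k<w_k\}.
\]
Then $\E(S_w\mid Z)=\langle w,Z\rangle$ and $S_v=\langle v,Z\rangle$. Given $U$, the $S_w$ are sums of independent centered variables over nested sets, so they form a martingale as $w$ increases. Jensen's inequality given $Z$, followed by Doob's inequality given $U$, yields
\[
\E\max_w[\langle w,Z\rangle-u]_+^2\le\E\max_w[S_w-u]_+^2\le4\E[\langle v,Z\rangle-u]_+^2.\qedhere
\]
\end{proof}

Averaging over random selectors is a familiar device, and we do not claim the inequality as new. The increments of $\langle w,Z\rangle$ along $W$ are associated random variables, and \citet{NW} extended Doob's maximal inequality to sums of such variables.

\subsection{Properties of the penalty}

Put $q_\alpha=Q^\circ(\alpha)/\sqrt2$.

\begin{lemma}\label{l2}
For every $\alpha$,
\begin{equation}\label{lower}
q_\alpha\ge D(\alpha)\sqrt{2\ell_\alpha},\qquad q_\alpha\ge2\ell_\alpha\|a_\alpha\|_\infty.
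\end{equation}
If $\eta=\sum_kb_k(z_k^2-1)$ with $0\le b\le a_\alpha$, and $0\le\eps\le1$, then
\begin{equation}\label{tail}
\E[\eta-(1+\eps)q_\alpha]_+^2\le8D^{1-\eps}(\alpha)\bar D^{1+\eps}.
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $\alpha$. On $[0,1/2)$, the function
\[
\varphi(x)=\log\E\exp[x(z_1^2-1)]=-x-\frac12\log(1-2x)=\sum_{j\ge2}\frac{(2x)^j}{2j}
\]
is increasing and at least $x^2$. Let $\nu=\mu/\|a\|$ and $x_k=\nu a(k)=\mu\rho(k)<1/2$. Since $F(x)+\varphi(x)=2x^2/(1-2x)$, the definitions \eqref{mu} and \eqref{Q} give
\begin{equation}\label{key}
\nu q=\sum_k\frac{2x_k^2}{1-2x_k}=\ell+\sum_k\varphi(x_k).
\end{equation}
If $\ell=0$, then \eqref{lower} is trivial. Otherwise $\nu>0$, and \eqref{key} gives $q\ge\ell/\nu+\nu\|a\|^2$. The right-hand side is at least $2\|a\|\sqrt\ell$, and $1/\nu>2\|a\|_\infty$. This proves \eqref{lower}.

The right-hand side of \eqref{tail} equals $8D^2\e^{-(1+\eps)\ell}$. If $\mu<1/4$, then all $x_k<1/4$, and \eqref{key} gives $\ell\le4\mu^2<1/4$. In this case \eqref{tail} follows from $\E\eta^2\le D^2$. If $\mu\ge1/4$, then $\nu^{-2}\le8D^2$. By \eqref{key}, we have $\E\e^{\nu(\eta-q)}\le\e^{-\ell}$ and $\nu q\ge\ell$. Since $[x]_+^2\le\e^x$,
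\[
\E[\eta-(1+\eps)q]_+^2\le\nu^{-2}\e^{-\eps\nu q}\,\E\e^{\nu(\eta-q)}\le8D^2\e^{-(1+\eps)\ell}.\qedhere
\]
\end{proof}

\subsection{Processes related to the empirical risk}

From now on, $\eps$ is the number defined in Theorem~\ref{t1}, so that
\begin{equation}\label{qR}
q_\alpha=(1-5\eps)(1+\gamma)Q^\circ(\alpha)\le(1-5\eps)\bar R_\alpha.
\end{equation}
Fix a nonrandom $\beta\in(0,\bar\alpha]$ and put
\[
T=\bar R_\beta+\e\bar D,\qquad \Lambda=\log(T/\bar D)\ge1.
\]
The comparison of $\hat\alpha$ with $\beta$ involves the two processes
\begin{align*}
N_\alpha^g&=\sum_{k=1}^n[g_\alpha(k)-g_\beta(k)]\bigl[\lambda_k^{-1}(z_k^2-1)+2\lambda_k^{-1/2}\theta_kz_k\bigr],\\
N_\alpha^h&=\sum_{k=1}^n[h_\alpha(k)-h_\beta(k)]\bigl[\lambda_k^{-1}(z_k^2-1)+\lambda_k^{-1/2}\theta_kz_k\bigr].
\end{align*}
For $t\ge T$, let
\[
M(t)=\sup_{\alpha:\,\bar R_\alpha\le t}\max(N_\alpha^g,N_\alpha^h).
\]
The supremum includes $\alpha=\beta$, so $M(t)\ge0$.

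\begin{lemma}\label{l3}
For every $t\ge T$,
\begin{align}
\E M^2(t)&\le Ct^2/\Lambda,\label{M1}\\
\E[M(t)-(1-3\eps)t]_+^2&\le C\biggl\{t^{1-\eps}\bar D^{1+\eps}+\frac{T^2}\Lambda+\frac{T^2}{\eps^2\Lambda^2}\biggr\}.\label{M2}
\end{align}
\end{lemma}

\begin{proof}
Let $f$ stand for $g$ or $h$. Since $2x-x^2$ increases on $[0,1]$, in both cases the set $\{f_\alpha-f_\beta:\bar R_\alpha\le t\}$ is ordered and contains $0$. By Lemma~\ref{l1}, it suffices to prove the two bounds with $N_\alpha^f$ in place of $M(t)$, for a fixed $\alpha$ with $\bar R_\alpha\le t$.

First,
\begin{equation}\label{size}
D(\alpha)\le t/\sqrt\Lambda,\qquad \|a_\alpha\|_\infty\le t/\Lambda.
\end{equation}
If $\ell_\alpha\ge\Lambda/2$, this follows from \eqref{lower} and $q_\alpha\le t$. Otherwise,
\[
\|a_\alpha\|_\infty\le D(\alpha)\le\bar D\e^{\Lambda/2}=T\e^{-\Lambda/2}\le t/\Lambda.
\]
Note that \eqref{size} also applies with $(\beta,T)$ in place of $(\alpha,t)$.

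Write $N_\alpha^f=\eta_\alpha-\eta_\beta+G$, where $\eta_\alpha=\sum_k\lambda_k^{-1}f_\alpha(k)(z_k^2-1)$ and $G$ is a centered Gaussian variable. Since $h_\alpha\le f_\alpha\le g_\alpha$, \eqref{size} gives
\begin{equation}\label{eta}
\E\eta_\alpha^2\le t^2/\Lambda,\qquad \E\eta_\beta^2\le T^2/\Lambda.
\end{equation}
If $0\le v\le u\le1$, then $u-v\le u(1-v)$. Hence $(u-v)^2\le u(1-v)^2+v(1-u)^2$ for all $u,v\in[0,1]$. Taking $u=f_\alpha(k)$ and $v=f_\beta(k)$, we get
\begin{equation}\label{G}
\begin{split}
\E G^2&\le4\sum_k\bigl\{a_\alpha(k)[1-h_\beta(k)]^2+a_\beta(k)[1-h_\alpha(k)]^2\bigr\}\theta_k^2\\
&\le4\|a_\alpha\|_\infty\bar R_\beta+4\|a_\beta\|_\infty\bar R_\alpha\le8tT/\Lambda.
\end{split}
\end{equation}
Now \eqref{M1} follows from \eqref{eta} and \eqref{G}.

Next, $(1+\eps)q_\alpha\le(1-4\eps)t$ by \eqref{qR}, and $G\le\eps t+G^2/(4\eps t)$. Therefore
\[
[N_\alpha^f-(1-3\eps)t]_+\le[\eta_\alpha-(1+\eps)q_\alpha]_++|\eta_\beta|+\frac{G^2}{4\eps t}.
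\]
The second moments of these three terms give the three terms in \eqref{M2}. For the first, use \eqref{tail} and $D(\alpha)\le t$; for the second, \eqref{eta}; and for the third, \eqref{G} and $\E G^4=3(\E G^2)^2$.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}

We have $\|\hat\theta_0-\hat\theta_\alpha\|^2=\sum_k[1-g_\alpha(k)]y_k^2$ and $\E R_\alpha=\bar R_\alpha+\sum_k\lambda_k^{-1}$. Centering the $y_k^2$ gives
\[
R_\alpha-R_\beta=\bar R_\alpha-\bar R_\beta-N_\alpha^g.
\]
The penalized loss $\mathcal L_\alpha=\|\hat\theta_\alpha-\theta\|^2+(1+\gamma)Q^\circ(\alpha)$ has mean $\bar R_\alpha$. Squaring the identity $h_\alpha(k)y_k-\theta_k=\lambda_k^{-1/2}z_k-[1-h_\alpha(k)]y_k$ and summing over $k$ gives
\[
\mathcal L_\alpha-\mathcal L_\beta=R_\alpha-R_\beta+2N_\alpha^h.
\]
Since $R_{\hat\alpha}\le R_\beta$, we conclude that
\begin{equation}\label{basic}
N_{\hat\alpha}^g\ge\bar R_{\hat\alpha}-T,\qquad
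\|\hat\theta_{\hat\alpha}-\theta\|^2\le\mathcal L_\beta+2N_{\hat\alpha}^h.
\end{equation}

Let $t_j=\eps^{-1}(1-\eps)^{-j}T$ for $j\ge0$. We claim that
\begin{equation}\label{slice}
N_{\hat\alpha}^h\le M(t_0)+\sum_{j\ge1}\frac{[M(t_j)-(1-3\eps)t_j]_+^2}{\eps^2t_j}.
\end{equation}
This is clear if $\bar R_{\hat\alpha}\le t_0$. Otherwise $(1-\eps)t_j<\bar R_{\hat\alpha}\le t_j$ for some $j\ge1$. As $T\le\eps t_j$, the first inequality in \eqref{basic} gives $M(t_j)\ge(1-2\eps)t_j$. Thus $d=M(t_j)-(1-3\eps)t_j$ is at least $\eps t_j$, and
\[
N_{\hat\alpha}^h\le M(t_j)=d+(1-3\eps)t_j\le\frac d\eps\le\frac{d^2}{\eps^2t_j},
\]
which proves the claim.

We take expectations in \eqref{basic} and \eqref{slice} and apply Lemma~\ref{l3}. The two series that arise are geometric:
\[
\sum_{j\ge1}\frac1{t_j}\le\frac1T,\qquad
\sum_{j\ge1}\Bigl(\frac{\bar D}{t_j}\Bigr)^{\eps}\le\sum_{j\ge1}\e^{-\eps^2j}\le\frac1{\eps^2}.
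\]
With $\delta_\beta=\eps^{-1}\Lambda^{-1/2}$, we obtain
\begin{align*}
\E\|\hat\theta_{\hat\alpha}-\theta\|^2
&\le\bar R_\beta+CT(\delta_\beta+\delta_\beta^2+\delta_\beta^4)+C\eps^{-4}\bar D\\
&\le\bar R_\beta\{1+C(\delta_\beta+\delta_\beta^4)\}+C\eps^{-4}\bar D.
\end{align*}
The second line uses $T=\bar R_\beta+\e\bar D$, $\delta_\beta^2\le\delta_\beta+\delta_\beta^4$ and $\delta_\beta\le1/\eps$. Letting $\bar R_\beta\to r(\theta)$, so that $\delta_\beta\to\delta$, proves \eqref{general}. If $\gamma\ge0$, then $\eps>1/20$ and $\delta<20$, and \eqref{clean} follows.\qed

\subsection{Proof of Theorem \ref{t2}}

By \eqref{clean}, the risk is at most $r(\theta)(1+\Delta)$, where
\[
\Delta^2\le C\log^{-1}(\e+\tau)+C\tau^{-2}.
\]
Let $c\tau>1$. Then $\tau^{-2}\le c/\tau$. Moreover, $\log(\e+\tau)\ge1$ and $0<\log(c\tau)\le(1+[\log c]_+)\log(\e+\tau)$. Consequently,
\[
\Delta^2\le C(1+[\log c]_+)^{1/2}\log^{-1/2}(c\tau)+Cc/\tau.
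\]
Multiplying the first term by $\gamma_0/\gamma\ge1$ and the second by $(\gamma_0/\gamma)^4$ gives \eqref{golubev}.\qed

\end{document}
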